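# Poincaré duality, Koszul duality and quantization: a short proof by adding variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen, Eshmatov and Yang proved that Kontsevich quantization and Koszul duality preserve the Poincaré duality and the Batalin–Vilkovisky (BV) structure of unimodular Poisson algebras. We deduce their theorem from the two formality theorems that define the maps in its statement, together with classical Hochschild theory. One auxiliary variable gives compatibility with the cap product, the cup product and the BV operator. One explicit path of Maurer–Cartan elements in $2n$ auxiliary variables gives Koszul duality.

## 1. The theorem

Let $\mathbf k\supseteq\mathbb R$ be a field and $R=\mathbf k[[\hbar]]$. Let $A=\mathbf k[x_1,\dots,x_n]$ be the polynomial algebra and $\Lambda=\mathbf k[\xi_1,\dots,\xi_n]$ the exterior algebra, with cohomological degrees $|x_i|=0$ and $|\xi_i|=1$.

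Let $P$ be $A$ or $\Lambda$, with a Poisson bivector $\pi$. Give $P[[\hbar]]$ the bivector $\hbar\pi$, and let $P_\hbar$ be its Kontsevich quantization. To treat both cases together, put

$$
\begin{aligned}
HP_\natural(A)&=HP_\bullet(A), & HH_\natural(A_\hbar)&=HH_\bullet(A_\hbar),\\
HP_\natural(\Lambda)&=HP^\bullet(\Lambda;\Lambda^*), & HH_\natural(\Lambda_\hbar)&=HH^\bullet(\Lambda_\hbar;\Lambda_\hbar^*).
\end{aligned}
$$

The *volume* of $A$ is $v=dx_1\cdots dx_n$. A volume of $\Lambda$ is a homogeneous functional $v$ with $v(ab)$ nondegenerate, such as the Berezin integral. The bivector $\pi$ is *unimodular* if $v$ is a Poisson cycle.

Poincaré duality is $PD(\alpha)=\iota_\alpha v$, and the BV operator is $\Delta=PD^{-1}\circ d\circ PD$. On the Hochschild side, Connes' operator $B$ replaces $d$. Below, $U^\pi$ is Kontsevich's tangent map and $\sigma$ is the isomorphism induced by Shoikhet's (see §2).

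**Theorem.**

**(a)** *Let $\pi$ be unimodular, not necessarily quadratic. (For $\Lambda$, degrees may be read modulo 2.) Then $A_\hbar$ is Calabi–Yau, respectively $\Lambda_\hbar$ is symmetric Frobenius, with volume class $v_\hbar=\sigma(v)$. There is a commutative square of isomorphisms*

$$
\begin{array}{ccc}
HP^\bullet(P[[\hbar]])&\xrightarrow{\ PD\ }&HP_\natural(P[[\hbar]])\\
{\scriptstyle U^\pi}\downarrow&&\downarrow{\scriptstyle\sigma}\\
HH^\bullet(P_\hbar)&\xrightarrow{\ PD\ }&HH_\natural(P_\hbar),
\end{array}
$$

*and $U^\pi$ is an isomorphism of BV algebras.*

**(b)** *Let $\pi=\sum\pi_{ij}^{kl}x_ix_j\,\partial_{x_k}\partial_{x_l}$ be a quadratic Poisson bivector, and put $\pi^!=\sum\pi_{ij}^{kl}\xi_k\xi_l\,\partial_{\xi_i}\partial_{\xi_j}$. Then $\pi^!$ is Poisson, and there are isomorphisms*

$$F:HP^\bullet(A)\to HP^\bullet(\Lambda),\qquad \Phi:HP_\natural(A)\to HP_\natural(\Lambda).$$

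*The bivector $\pi$ is unimodular if and only if $\pi^!$ is. In that case $\Phi\circ PD=PD\circ F$, and $F$ is an isomorphism of BV algebras. The same holds over $R$.*

**(c)** *For quadratic $\pi$, the algebras $A_\hbar$ and $\Lambda_\hbar$ are Koszul dual. The resulting Koszul isomorphism $\kappa$ makes the square*

$$
\begin{array}{ccc}
HP^\bullet(A[[\hbar]])&\xrightarrow{\ F\ }&HP^\bullet(\Lambda[[\hbar]])\\
{\scriptstyle U^\pi}\downarrow&&\downarrow{\scriptstyle U^{\pi^!}}\\
HH^\bullet(A_\hbar)&\xrightarrow{\ \kappa\ }&HH^\bullet(\Lambda_\hbar)
\end{array}
$$

*commute. If $\pi$ is unimodular, all four arrows are isomorphisms of BV algebras, and Poincaré duality extends the square to a commutative cube.*

This contains Theorems 1.1–1.5 of [CCEY] and the cube that follows them. In the cube, the Koszul isomorphism $HH_\natural(A_\hbar)\to HH_\natural(\Lambda_\hbar)$ is normalized by a unit of $R$ so that it preserves the volume classes. We do not compute this unit, which does not enter the five numbered theorems.

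### Earlier proofs

Besides the formality theorems of Kontsevich [K] and Shoikhet [S1], the proof in [CCEY] uses:

1. compatibility with cap products, due to Calaque–Rossi [CR1, CR2];
2. cyclic formality for chains [W1] and for cochains [FS, WC];
3. the deformation theory of Calabi–Yau and Frobenius structures [D, TV, TT];
4. Koszul duality of the quantizations, due to Shoikhet [S2] for Tamarkin's quantization and to Calaque–Felder–Ferrario–Rossi [CFFR] for Kontsevich's, by a two-brane formality theorem;
5. Rouquier's conjecture, proved in [CYZ].

The extension to diagonalizable modular vector fields in [CLYZ] also quotes item 4. The recent work [LSX] on dg manifolds quotes the cup, cap and cyclic compatibilities. Willwacher [W2] derives those compatibilities from a stronger, operadic formality theorem.

### What is new

The statements are known. The new contribution is a proof that **uses none of items 1–5** and needs no further Stokes argument. Section 3 replaces items 1–3, and Section 5 replaces items 4–5. I have not seen the proof of Lemma 1 or the path (4) elsewhere.

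Some standard ideas are borrowed. The map $F$ appears in [CF, S2]. Recovering $\Delta$ from the calculus operations follows Lambre [La]. Viewing the endomorphisms of a Koszul complex as a Clifford algebra is familiar from matrix factorizations [Dy].

## 2. Inputs

For a finite list $z$ of graded variables, let $T(z)=\mathbf k[z,z^*]$ be the Gerstenhaber algebra of polyvector fields. Here $|z_i^*|=1-|z_i|$ and $[z_i^*,z_j]=\delta_{ij}$. Let $\Omega(z)$ be the differential forms.

Hochschild complexes $C^\bullet$ and $C_\bullet$ are normalized and are direct sums over arities. Over $R$, all complexes and tensor products are $\hbar$-adically completed. The complexes with coefficients in $\Lambda^*$ are the aritywise duals of $\Omega$ and $C_\bullet$, with $d$, $B$ and $\iota$ transposed. The symbol $\simeq$ between operators means chain homotopy.

### Classical facts

We use the Hochschild–Kostant–Rosenberg (HKR) theorem and Morita invariance [Lo]. We also use the Cartan calculus on forms and its Hochschild version [G]. For Hochschild cocycles $f,g$,

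$$L_\alpha=[d,\iota_\alpha],\qquad L_f\simeq[B,\iota_f],\qquad \iota_{f\cup g}\simeq\iota_f\iota_g. \tag{1}$$

The sign of $L$ in each degree is chosen, on both sides alike, so that (1) holds as written. Finally:

**(N)** A map between complexes of the form $V[[\hbar]]$ is a quasi-isomorphism if it is one modulo $\hbar$. Indeed, primitives in its cone can be found order by order.

### The formality theorems

There is an $L_\infty$-morphism $(U_N)_{N\ge1}$ from $T(z)[1]$ to $C^\bullet(\mathbf k[z])[1]$, by [K]. There is a morphism of $L_\infty$-modules $(S_N)_{N\ge0}$ from $C_\bullet(\mathbf k[z])$ to $\Omega(z)$, by [S1]. The components $U_1$ and $S_0$ are the HKR maps.

Both are sums over graphs, with weights independent of the list $z$. See [CR1, §3] for the formulas, and [CF, Appendix] and [LSX, Appendix B] for graded variables.

A graph for $U_N(\gamma_1,\dots,\gamma_N)(a_1,\dots,a_\ell)$ has one vertex for each argument and $2N+\ell-2$ edges. An edge applies $\partial/\partial z_i^*$ at its source and $\partial/\partial z_i$ at its target, summed over $i$. The results are multiplied, and $z^*$ is set to zero.

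A graph for $S_N(\gamma_1,\dots,\gamma_N;a_0|\cdots|a_\ell)$ has $2N+\ell$ edges and an extra central vertex. This vertex has only outgoing edges. They apply $\sum dz_i\,\partial/\partial z_i$, and none ends at $a_0$.

We read off three properties.

* **(G1)** If $z_i$ occurs in no argument, one may set $z_i^*=0$ and delete $z_i$ from the list. If $z_i^*$ occurs in no argument, then $z_i$ behaves as a scalar in $U$, and also in the slot $a_0$ of $S$.
* **(G2)** $U_N(1,\dots)=0$ for $N\ge2$. Indeed, the integrand of the weight does not depend on the position of an isolated vertex, so it vanishes for dimension reasons. For the same reason $U$ and $S$ respect normalization.
* **(G3)** The star product of a sum of Poisson bivectors in disjoint sets of variables is the tensor product of their star products. Indeed, no edge joins the two kinds of vertices. With the two boundary points fixed at $0$ and $1$, the weights factor by Fubini's theorem.

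The product of $P_\hbar$ is $\mu+\sum_{N\ge1} U_N(\hbar\pi,\dots,\hbar\pi)/N!$, where $\mu$ is the original product. The tangent maps are

$$U^\pi\alpha=\sum_{N\ge0}\frac{U_{N+1}(\alpha,\hbar\pi,\dots,\hbar\pi)}{N!},\qquad S^\pi=\sum_{N\ge0}\frac{S_N(\hbar\pi,\dots,\hbar\pi;-)}{N!}.$$

They are quasi-isomorphisms by HKR and (N), and so is the transpose of $S^\pi$ for $\Lambda$. Counting edges shows that $S^\pi$ takes $\ell$-chains to $\ell$-forms. The $L_\infty$ identities show that $U^\pi$ preserves brackets on cohomology, and that

$$S^\pi L_{U^\pi\alpha}\simeq L_\alpha S^\pi\quad\text{for every Poisson cocycle }\alpha. \tag{2}$$

We let $\sigma$ be the inverse of $S^\pi$ on homology for $A$, and the transpose of $S^\pi$ for $\Lambda$.

## 3. One extra variable: proof of (a)

Contraction with $\alpha$ is part of the Lie derivative along $s\alpha$, where $s$ is a new variable. So (2) already controls cap products.

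**Lemma 1.** *For any Poisson bivector $\pi$ and any Poisson cocycle $\alpha$, we have $S^\pi\iota_{U^\pi\alpha}\simeq\iota_\alpha S^\pi$.*

*Proof.* Adjoin a variable $s$ of degree 0, and put $f=U^\pi\alpha$. By (G1) and (G2), the quantization is $P_\hbar[s]$, and

$$U^\pi(s)=s,\qquad U^\pi(s\alpha)=sf,\qquad S^\pi\iota_s=sS^\pi.$$

Since $\iota_{sf}=\iota_s\iota_f$, formula (1) gives $L_{sf}\simeq L_s\iota_f+\iota_sL_f$. Compose with $S^\pi$ and apply (2) to the cocycles $s\alpha$, $s$ and $\alpha$:

$$L_{s\alpha}S^\pi\simeq ds\wedge S^\pi\iota_f+sL_\alpha S^\pi.$$

But $L_{s\alpha}=ds\wedge\iota_\alpha+sL_\alpha$. Hence $ds\wedge S^\pi\iota_f\simeq ds\wedge\iota_\alpha S^\pi$.

Now restrict to chains not involving $s$, and take the coefficient of $ds$ at $s=0$. Both operations are chain maps, because $\pi$ involves neither $s$ nor $s^*$. ∎

Chain homotopies can be transposed. So for both $A$ and $\Lambda$ we have, on homology,

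$$\sigma\iota_\alpha=\iota_{U^\pi\alpha}\sigma,\qquad \sigma L_\alpha=L_{U^\pi\alpha}\sigma. \tag{3}$$

From now on in this section, $\pi$ is unimodular.

**The square.** The map $\alpha\mapsto\iota_\alpha v$ is bijective on chains. It is a chain map up to sign, since $[L_\pi,\iota_\alpha]=\pm\iota_{[\pi,\alpha]}$ and $L_\pi v=0$. Applying (3) to $v$ shows that the square in (a) commutes. Its bottom arrow is therefore an isomorphism too.

**Products.** By (1) and (3),

$$\iota_{U^\pi(\alpha\beta)}v_\hbar=\sigma\iota_\alpha\iota_\beta v=\iota_{U^\pi\alpha\,\cup\,U^\pi\beta}\,v_\hbar .$$

Since $PD$ is injective, $U^\pi$ is multiplicative.

**BV operators.** We have $dv=0$ and $Bv_\hbar=0$. For $A$, this is because there are no $(n+1)$-forms, so $HH_{n+1}(A_\hbar)=0$. For $\Lambda$, it is because $v$ and $v_\hbar$ are functionals on 0-forms and 0-chains. Hence

$$B\iota_{U^\pi\alpha}v_\hbar=L_{U^\pi\alpha}v_\hbar=\sigma L_\alpha v=\sigma\, d\iota_\alpha v=\iota_{U^\pi\Delta\alpha}v_\hbar .$$

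Thus $\Delta U^\pi=U^\pi\Delta$, and also $B\sigma=\sigma d$.

**The Frobenius property.** For $\Lambda$, the functional $v_\hbar=v\circ S^\pi:\Lambda_\hbar\to R$ is a cocycle, so it kills graded commutators. It equals $v$ modulo $\hbar$, so its pairing is nondegenerate.

**The Calabi–Yau property.** The Koszul bimodule resolution of $A$ lifts, one term at a time, to a finite free resolution of $A_\hbar$ over $A_\hbar^e$. So $A_\hbar$ is homologically smooth. Cap product with a cycle representing $v_\hbar$ is a map of complexes of bimodules

$$C^\bullet(A_\hbar;A_\hbar^e)\to C_{n-\bullet}(A_\hbar;A_\hbar^e),$$

whose target is a resolution of $A_\hbar[-n]$. Modulo $\hbar$ this is the usual Calabi–Yau quasi-isomorphism of the polynomial ring. By (N) it is a quasi-isomorphism. This proves (a). ∎

## 4. Proof of (b)

Write $\theta=x^*$ and $p=\xi^*$. Since $[\theta_i,x_j]=\delta_{ij}=[\xi_i,-p_j]$, the substitution

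$$F:T(x)\to T(\xi),\qquad \alpha(x,\theta)\mapsto\alpha(-p,\xi)$$

is an isomorphism of Gerstenhaber algebras. It takes $\pi$ to $\pi^!$. Let $v^!$ be the Berezin integral, and define a bijection $\Phi$ by $\Phi(\iota_\alpha v)=\iota_{F\alpha}v^!$. Up to signs on monomials, $F$ and $\Phi$ are the maps of [CCEY].

On each of $T(x)$ and $T(\xi)$, define $\Delta$ by $\iota_{\Delta\alpha}v=d\iota_\alpha v$, using the respective volume. Apply the identity $\iota_{[\alpha,\beta]}=\pm[L_\alpha,\iota_\beta]$ to the volume. It expresses $\Delta(\alpha\beta)$ through $\Delta\alpha$, $\Delta\beta$ and $[\alpha,\beta]$, by the same formula on both sides.

Both operators kill the generators. For $x_i$ and $p_i$ this holds by degree. For $\theta_i$ and $\xi_i$ it holds because $\iota_{\theta_i}v$ is a constant form and $\iota_{\xi_i}v^!$ is a functional on 0-forms.

Hence $F\Delta=\Delta F$. So $\Phi$ intertwines $d$ and all contractions, and therefore also the Poisson differentials $L_\pi=[d,\iota_\pi]$ and $L_{\pi^!}$. Since $\Phi v=v^!$, every assertion of (b) follows. ∎

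## 5. A path of Maurer–Cartan elements: proof of (c)

We join a matrix algebra over $A_\hbar$ to an $A_\infty$-algebra containing $\Lambda_\hbar$. Transport along the path produces the Koszul complex. Its first-order variation gives the commutative square.

**Notation.** Let $E$ be a graded $R$-module and $Q$ a graded $R$-algebra. A cochain $f$ on $E$ extends to $E\otimes Q$ by multiplying the $Q$-coefficients in order. For $a\in(E\otimes Q)^1$ put

$$f(a)=\sum_\ell f_\ell(a,\dots,a),\qquad Df(a)[w]=\sum f_\ell(a,\dots,w,\dots,a).$$

These values, for all $Q$ and $a$, determine $f$. We regard cochains as maps on $E[1]$, where $a$ has degree 0, and use the following conventions.

* An associative product is the function $a\mapsto a^2$.
* If $h$ has degree 1, then $[m,h](a)=Dm(a)[h(a)]-Dh(a)[m(a)]$.

If $E$ is an algebra and $a^2=0$, then $f\mapsto f(a)$ takes the Hochschild differential to $\pm[a,-]$.

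### Step 1. The path

Use three sets of $n$ variables $x,\xi,\eta$, with the following degrees and weights.

| | $x$ | $\xi$ | $\eta$ | $\theta=x^*$ | $p=\xi^*$ | $y=\eta^*$ |
|---|---|---|---|---|---|---|
| degree | 0 | 1 | −1 | 1 | 0 | 2 |
| weight | 1 | −1 | 1 | −1 | 1 | −1 |

Extend scalars to the de Rham algebra $\mathbf k[t,dt]$, with differential $d_t$ and weight 0. Since $[y\cdot p,\,x\cdot\xi]=y\cdot x$, the element

$$\Gamma_0=y\cdot(p+tx)+dt\;x\cdot\xi$$

satisfies $d_t\Gamma_0+\frac12[\Gamma_0,\Gamma_0]=0$. So $\nabla=d_t+[\Gamma_0,-]$ is a derivation of square zero. We have

$$\nabla x=0,\qquad\nabla\xi=y,\qquad\nabla\eta=p+tx,\qquad\nabla\theta=-ty-dt\,\xi.$$

Therefore the elements

$$X=x-\nabla(t\eta)=(1-t^2)x-tp-dt\,\eta,\qquad \Theta=\theta+t\xi$$

are $\nabla$-closed. Their brackets are

$$[X_i,X_j]=[\Theta_i,\Theta_j]=0,\qquad[\Theta_i,X_j]=(1-t^2)\delta_{ij}+t^2\delta_{ij}=\delta_{ij}.$$

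So $\beta(x,\theta)\mapsto\beta(X,\Theta)$ preserves brackets and has $\nabla$-closed values.

Fix a homogeneous Poisson cocycle $\alpha\in T(x)[[\hbar]]$, and put

$$f=U^\pi\alpha,\qquad g=U^{\pi^!}F\alpha .$$

Let $\varepsilon$ be a parameter of degree $2-|\alpha|$ with $\varepsilon^2=0$. Then $\gamma=\hbar\pi+\varepsilon\alpha$ satisfies $[\gamma,\gamma]=0$. Hence

$$\Gamma=\Gamma_0+\gamma(X,\Theta) \tag{4}$$

is a Maurer–Cartan element. Its endpoints are

$$\Gamma|_{t=0}=y\cdot p+\gamma(x,\theta),\qquad \Gamma|_{t=1}=y\cdot(p+x)+\gamma(-p,\theta+\xi).$$

### Step 2. Quantizing the path

Define cochains $m_t$ and $h_t$ on $\mathbf k[x,\xi,\eta]$ by

$$m_t+dt\,h_t=\mu+\sum_{N\ge1}U_N(\Gamma,\dots,\Gamma)/N!.$$

This sum is finite modulo any power $\hbar^r$. To see this, expand $\Gamma$ into monomials and consider a nonzero term.

* At most $r$ of its polyvector arguments come from $\gamma(X,\Theta)$, and at most one contains $dt$.
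* If the $j$-th polyvector has $q_j$ starred variables, the arity is $\ell=2+\sum(q_j-2)$. The monomials of $\Gamma_0$ have $q_j\le2$, so $\ell$ is bounded.
* Each $y$ must differentiate an $\eta$. The $\eta_i$ are odd and occur in $\Gamma$ only together with $dt$. So at most $n\ell+1$ arguments contain $y$.

Thus $N$ is bounded. We may therefore sum the $L_\infty$ identities, which gives

$$\partial_tm_t=[m_t,h_t].$$

Modulo $(\hbar,\varepsilon)$, a term of $h_t$ contains the argument $x\cdot\xi$. This forces $\ell=0$, so no $\eta$ is available and no $y$ occurs. Hence $h_t\equiv x\cdot\xi$.

*The end $t=1$.* On inputs from $\mathbf k[\xi]$, property (G1) lets us set first $y=0$ and then $\theta=0$. What remains of $\Gamma$ is $F\gamma$. So

$$m_1(b)=b^2+\varepsilon g(b)\qquad\text{for } b\in(\Lambda_\hbar\otimes Q)^1 .$$

*The end $t=0$.* The star product of $y\cdot p$ on $R[\xi,\eta]$ is undeformed on $R[\xi]$ and on $R[\eta]$, and satisfies $\eta_i\xi_j+\xi_j\eta_i=\pm\delta_{ij}$. So it is the Clifford algebra $\mathrm{Cl}=\operatorname{End}_R(R[\xi])$, in which $\xi_i$ acts by multiplication. By (G3),

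$$m_0(a)=a^2+\varepsilon\tilde f(a),$$

where the product is that of $A_\hbar\otimes\mathrm{Cl}$ and $\tilde f$ is a cocycle of this algebra. By (G1), $\tilde f$ restricts to $f$ on $A_\hbar$.

*Transport.* Since $h_t$ is constant modulo $(\hbar,\varepsilon)$, Picard iteration solves

$$u_t(a)=a+\int_t^1h_{t'}(u_{t'}(a))\,dt'.$$

Modulo each $\hbar^r$, the solution is polynomial in $t$ and has finitely many arities. The difference $Z_t=m_t(u_t(a))-Du_t(a)[m_1(a)]$ satisfies

$$Z_1=0,\qquad \partial_tZ_t=-Dh_t(u_t(a))[Z_t].$$

As $Dh_t\equiv0$ modulo $(\hbar,\varepsilon)$, we get $Z_t=0$ order by order. So $\varphi=u_0$ satisfies

$$m_0(\varphi(a))=D\varphi(a)[m_1(a)],\qquad\varphi(a)\equiv a+x\cdot\xi\pmod{\hbar,\varepsilon}. \tag{5}$$

### Step 3. Order zero in $\varepsilon$: Koszul duality

Set $\varepsilon=0$, so that nothing depends on $\alpha$. Since $\pi$ is quadratic, $\Gamma$ has weight 0. The arity-$\ell$ component of $\varphi$ therefore has weight 0 and degree $1-\ell$.

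On $\mathbf k[x,\xi,\eta]$, degree plus weight equals the polynomial degree in $x$. So on inputs from $\Lambda_\hbar$, the arity-$\ell$ component takes values of $x$-degree $1-\ell$. In particular it vanishes for $\ell\ge2$. Thus, on $\Lambda_\hbar$,

$$\varphi(b)=\tau+\rho(b),\qquad \tau=\sum x_i\otimes\tau_i,\quad \tau_i\in\mathrm{Cl},\qquad\rho:\Lambda_\hbar\to\mathrm{Cl}.$$

Equation (5) becomes $(\tau+\rho(b))^2=\rho(b^2)$. It says that $\tau^2=0$, that $\rho$ is multiplicative, and that the $\tau_i$ graded-commute with the image of $\rho$.

The map $b\mapsto\rho(b)\cdot1$ from $\Lambda_\hbar$ to $R[\xi]$ is the identity modulo $\hbar$, so it is bijective. Use it to identify $\mathrm{Cl}$ with $\operatorname{End}_R(\Lambda_\hbar)$. Then $\rho$ is the left regular representation, whose commutant is $\Lambda_\hbar^{\rm op}$. We have obtained

$$\tau=\sum x_i\otimes\tau_i\in K:=A_\hbar\otimes\Lambda_\hbar^{\rm op},\qquad\tau^2=0,\qquad\tau_i\equiv\xi_i\pmod\hbar .$$

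This is Koszul duality. The algebras $A_\hbar$ and $\Lambda_\hbar^{\rm op}$ are flat graded deformations of quadratic algebras. So they are quadratic, and their relation modules are direct summands of ranks $\binom n2$ and $\binom{n+1}2$.

Regard $(x_i)$ and $(\tau_i)$ as dual bases. Then $\tau^2=0$ says that the annihilator of the first relation module lies in the second. The ranks force equality.

The Koszul complex $(K,\tau\cdot)$ resolves $R$, up to a shift, by (N). Hence $A_\hbar$ is Koszul and $\Lambda_\hbar\cong\operatorname{Ext}_{A_\hbar}(R,R)$. Here we use right modules; left modules give the opposite algebra.

As in [CYZ], the Koszul isomorphism comes from computing both Hochschild cohomologies by the complex $(K,[\tau,-])$. The comparison maps are

$$e:C^\bullet(A_\hbar)\to K,\quad f'\mapsto f'(\tau),\qquad e^!:C^\bullet(\Lambda_\hbar)\to K,\quad g'\mapsto g'(-\tau).$$

In $e^!$ we regard $\tau$ as an element of $K^{\rm op}=\Lambda_\hbar\otimes A_\hbar^{\rm op}$.

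Modulo $\hbar$, the differential of $K$ vanishes. The composites of $e$ and $e^!$ with the HKR maps are then the substitutions $\theta\mapsto\xi$ and $p\mapsto-x$, up to signs on monomials. These are bijective, so $e$ and $e^!$ are quasi-isomorphisms by (N). By definition, $\kappa=(e^!)^{-1}e$ on cohomology.

### Step 4. Order one in $\varepsilon$: the square commutes

We must show that $f(\tau)$ and $g(-\tau)$ are cohomologous in $K$.

Take $Q=A_\hbar^{\rm op}$ and $b=-\tau\in\Lambda_\hbar\otimes Q$. Write

$$\varphi(b)=w+\varepsilon\psi,\qquad w=\tau+\rho(b)\in A_\hbar\otimes\mathrm{Cl}\otimes A_\hbar^{\rm op}.$$

This algebra acts on $K$, with its outer factors multiplying $A_\hbar$ on the left and on the right. The two summands of $w$ act as left multiplication by $\tau$ and as graded right multiplication by $-\tau$. So $w$ acts as the differential $[\tau,-]$. In particular $w\cdot1=0$, and $[w,u]\cdot1$ is a coboundary for every $u$.

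Since $b^2=0$, equation (5) at $b$ reads

$$w^2=0,\qquad\tilde f(w)\pm[w,\psi]=\rho(g(b)).$$

Apply the second equation to $1\in K$. It shows that $\tilde f(w)\cdot1$ is cohomologous to $g(-\tau)$. Evaluation at $w$ takes coboundaries to commutators with $w$, so the class of $\tilde f(w)\cdot1$ depends only on the class of $\tilde f$.

By Morita invariance, $\tilde f$ is cohomologous to the extension to $A_\hbar\otimes\mathrm{Cl}$ of some cocycle $f'$ of $A_\hbar$. Restricting inputs to $A_\hbar$ and projecting $\mathrm{Cl}$ linearly onto $R\cdot1$ is a chain map. Applying it shows that $f'$ is cohomologous to $f$. So we may replace $\tilde f$ by the extension of $f$.

Finally, $f$ is normalized and the first tensor factor of $\rho(b)$ is $1$. Hence $f(w)\cdot1=f(\tau)$. This proves

$$\kappa\circ U^\pi=U^{\pi^!}\circ F.$$

If $\pi$ is unimodular, then $F$, $U^\pi$ and $U^{\pi^!}$ are BV isomorphisms by (a) and (b). Therefore so is $\kappa$.

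### Step 5. The cube

Let $\pi$ be unimodular. It remains to compare $\kappa$ with the Koszul isomorphism on $HH_\natural$. The latter is defined through the $K$-bimodule $K'=A_\hbar\otimes\Lambda_\hbar^*$, with differential $[\tau,-]$, and the maps

$$C_\bullet(A_\hbar)\xleftarrow{\ j\ }K'\xleftarrow{\ e^!\ }C^\bullet(\Lambda_\hbar;\Lambda_\hbar^*).$$

Here $e^!$ is again evaluation at $-\tau$. The map $j$ is the usual inclusion of the Koszul complex in the bar complex:

$$j(a\otimes\lambda)=\sum\pm\lambda(\tau_{i_1}\cdots\tau_{i_\ell})\;a|x_{i_1}|\cdots|x_{i_\ell}.$$

Both are chain maps because $\tau^2=0$.

Put $\nu=1\otimes v^!_\hbar\in K'$. Since $v^!_\hbar$ is a nondegenerate trace, multiplication by $\nu$ identifies the complexes $K$ and $K'$ up to a shift. Substituting in the formulas gives

$$j(\nu\cdot f(\tau))=\iota_f\,j(\nu),\qquad e^!(\iota_g v^!_\hbar)=\nu\cdot g(-\tau), \tag{6}$$

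up to Koszul signs, which we absorb into the two maps just defined.

The $n$-cycle $j(\nu)$ has weight $n$. Modulo $\hbar$ it is $\pm\sum\operatorname{sgn}(i_1,\dots,i_n)\,1|x_{i_1}|\cdots|x_{i_n}$, summed over permutations. Since $S^\pi$ preserves weights, $S^\pi j(\nu)=cv$ for a unit $c\in R$. That is, $j(\nu)$ represents $c\,v_\hbar$.

By (6) and part (a), $j$ and $e^!$ are quasi-isomorphisms. The normalized Koszul isomorphism $\kappa_\natural=c\,(e^!)^{-1}j^{-1}$ satisfies

$$\kappa_\natural\circ PD=PD\circ\kappa .$$

Five faces of the cube now commute: this one, two from (a), one from (b), and one from Step 4. All edges are isomorphisms, so the sixth commutes too. This proves (c). ∎
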